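# Evaluating the partition function for systems with attractive long range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate, with vanishing relative error, the partition function of $N$ point particles around any stable mean-field state, for interactions $|x|^{-s}$, $0<s<d/2$, of either sign. This covers Newtonian gravity and point-charge plasmas in three dimensions, in the canonical and microcanonical ensembles. Attraction makes the full integral infinite, so we restrict it by bounding the binding energy of every group of particles. The result is the product of a mean-field factor, a Gaussian determinant, and a third factor due to tight binaries. For gravity, the third factor can be dropped if and only if the allowed pair binding energy, in units of $kT$, lies below $\log N+4\log\log N$ by a diverging amount. The coefficient in the bound on larger groups is also optimal.

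---

A system with long range forces is usually treated by solving its mean-field equation and integrating over small fluctuations around the solution. By dividing the system into cells, Zhou [1] obtained the partition function as a product $Z_0Z_m$ of a mean-field factor and a Gaussian integral, for Coulomb as well as gravitational forces. Related steepest-descent calculations exist for the self-gravitating gas [2,3]. These derivations are formal. The factorization has been proved for regular interactions [4,5], and recently for repulsive power laws with $s<d/2$ [6,7] and for the attractive logarithm [7–9].

Attractive power laws lie outside these theorems. A single close pair makes the partition function infinite, and a regularized gravitating gas collapses when the regularization is removed [10]. The mean-field solution can therefore describe only a metastable gas, whose partition function must be a restricted integral [11]. Restricting the coarse-grained density is not enough, because that density does not see a tight pair. One needs to know how much of configuration space $Z_0Z_m$ accounts for.

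This Letter answers that question. We prove that $Z_0Z_m$ is correct as long as no group of particles is allowed to gain as much binding energy as it loses in entropy. We also compute the extra factor that appears when pairs reach this limit.

Let us consider $N$ particles in a bounded open set $\Omega\subset\mathbb R^d$, $d\ge2$. The state $x$ of a particle consists of a position in $\overline\Omega$ and one of finitely many species $\sigma$. We write $|x-y|$ for the distance between positions and ignore the null set where two positions coincide. The reference measure $\nu$ is $e^{-V}dx$ on $\Omega$, summed over species, with $V$ continuous on $\overline\Omega$. Put

$$
W(x,y)=\frac{g_{\sigma\sigma'}}{|x-y|^s},\qquad U=\frac1N\sum_{i<j}W(x_i,x_j),\qquad \alpha=\frac ds>2 .
$$

Here $g$ is any real symmetric matrix, and positive entries mean attraction. For a set $G$ of configurations, specified below, define

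$$
Z=\int_G e^{N\Phi(U/N)}\,d\nu^{\otimes N},\tag{1}
$$

where $\Phi:\mathbb R\to[-\infty,\infty)$ is concave and nondecreasing. The canonical ensemble has $\Phi(u)=\beta u$. For unit masses and $V=0$, the choice $\Phi(u)=\frac d2\log(\mathcal E+u)_+$ gives the microcanonical phase volume below energy $N\mathcal E$, up to the explicit factor from the momentum integration.

The mean-field functional is

$$
\mathcal S(\mu)=\Phi\Big(\tfrac12\iint W\,d\mu\,d\mu\Big)-\int\log\frac{d\mu}{d\nu}\,d\mu .
$$

A saddle point is a probability measure $\rho$ with bounded density such that

$$
d\rho=z^{-1}e^{\beta v}d\nu,\qquad v(x)=\int W(x,y)\,d\rho(y),\qquad u_0=\tfrac12\int v\,d\rho,\qquad \beta=\Phi'(u_0)>0 .
$$

We assume that $\Phi$ is $C^2$ near $u_0$ and set $\gamma=-\Phi''(u_0)\ge0$. The function $v$ is continuous, and the densities $\rho_\sigma$ of the species are positive. Let

$$
\bar v=v-2u_0,\qquad \bar W(x,y)=W(x,y)-v(x)-v(y)+2u_0 .
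$$

Since $s<d/2$, the kernel $\bar W$ defines a Hilbert–Schmidt operator $K$ on $L^2_0(\rho)$, the space of mean-zero functions. The second variation of $-\mathcal S$ is

$$
A=I-\beta K+\gamma\,\bar v\otimes\bar v .
$$

We assume that $\rho$ is *stable*, meaning that all eigenvalues $a_j$ of $A$ are positive. It need not be a global maximum of $\mathcal S$. With $\det_2A=\prod_j a_je^{1-a_j}$, set

$$
Z_0=e^{N\mathcal S(\rho)},\qquad Z_m=e^{-\beta u_0-\gamma\|\bar v\|^2/2}\,(\det{}_2A)^{-1/2}.\tag{2}
$$

To define $G$, write $g^+=\max(g,0)$ and let

$$
B(S)=\frac\beta N\sum_{i<j,\ i,j\in S}\frac{g^+_{\sigma_i\sigma_j}}{|x_i-x_j|^s}
$$

be the binding energy of a group $S$ of particles. To bind $k$ particles appreciably, one must confine them to a length of order $(k/N)^{1/s}$. The entropy cost is about $c_k\log(N/k)$, where

$$
c_k=(\alpha-1)k-\alpha .
$$

This suggests taking for $G$ the configurations that satisfy

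$$
\operatorname{dist}(\mu_N,\rho)\le\delta,\tag{3}
$$

$$
B(S)\le L_N\qquad\text{if }|S|=2,\tag{4}
$$

$$
B(S)\le\theta c_k\log(N/k)+\Lambda k\qquad\text{if }|S|=k\ge3.\tag{5}
$$

Here $\mu_N=N^{-1}\sum_i\delta_{x_i}$. The distance is the supremum of $|\int f\,d(\mu_N-\rho)|$ over functions $|f|\le1$ that are 1-Lipschitz in position; it metrizes weak convergence. The sequence $L_N\ge1$ is arbitrary, and $\Lambda$ is any constant with

$$
\Lambda\ge1+\beta\,(\max g^+)\sup_x\int|x-y|^{-s}d\rho(y).
$$

Fix $\zeta\in(2/d,1/s)$, and call a pair at distance at most $N^{-\zeta}$ a *binary*. With $\omega_d$ the volume of the unit ball, define

$$
\lambda_N=\frac{\alpha\omega_d\beta^\alpha}{2}\,\frac{e^{L_N}}{N^{\alpha-2}L_N^{\alpha+1}}\sum_{\sigma,\sigma'}(g^+_{\sigma\sigma'})^\alpha\int_\Omega\rho_\sigma\rho_{\sigma'}\,dx .\tag{6}
$$

**Theorem.** *Let $\rho$ be stable and $2/3\le\theta<1$. There is $\delta_0>0$, independent of the sequence $L_N$, such that for fixed $0<\delta\le\delta_0$ and bounded $\lambda_N$,*

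$$
Z=Z_0\,Z_m\,e^{\lambda_N}\,(1+o(1)).\tag{7}
$$

*If $\lambda_N\to\lambda$, then under the probability measure defined by (1) the number of binaries converges in law to a Poisson variable of mean $\lambda$. Jointly, the fluctuations $N^{-1/2}\sum_if(x_i)$, for continuous $f\in L_0^2(\rho)$, converge to an independent centered Gaussian field with covariance $A^{-1}$.*

*The restrictions are sharp in the following two senses.*

*(i) If some entry of $g$ is positive, then $Z/(Z_0Z_m)\to1$ if and only if*

$$
L_N-(\alpha-2)\log N-(\alpha+1)\log\log N\to-\infty .
$$

*(ii) For one species with $g=1$, if instead $\theta>1$, then for every $\delta>0$ and every sequence $L_N\ge1$ there is $c>0$ such that $Z\ge e^{cN}Z_0$ for large $N$.*

To derive Eq. (7), let us first extract $Z_0$. Let $\mathbb E$ denote expectation under $\rho^{\otimes N}$. For a set $R$ of particles, let $\mu_R$ be its normalized empirical measure, and put

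$$
X_R=\frac1N\sum_{i<j,\ i,j\in R}\bar W(x_i,x_j),\qquad y_R=\frac1N\sum_{i\in R}\bar v(x_i).
$$

We omit the subscript when $R$ contains all the particles. If $|R|=n$, the part of $U$ internal to $R$ is

$$
U_R=X_R+(n-1)y_R+n(n-1)u_0/N.\tag{8}
$$

The saddle-point equation gives $Z=Z_0\,\mathbb E[e^Y;G]$, where

$$
Y=N\big[\Phi(U/N)-\Phi(u_0)\big]-\beta Ny=\beta(X-u_0-y)-N\Psi(U/N-u_0).\tag{9}
$$

Here $\Psi(t)=\Phi(u_0)+\beta t-\Phi(u_0+t)\ge0$, and $\Psi(t)=\gamma t^2/2+o(t^2)$.

Set $b=(1-\theta)/9$, and choose $a\in(s,1/\zeta)$ with $d/a\ge\alpha-b$. Note that $d/a>2$. Throughout, $N$ is large, and constants $C$ do not depend on $N$ or $\delta$.

For $i\in R$, let $n_i(r)$ be the number of other particles of $R$ within distance $r$ of $x_i$. Call $R$ *regular* if

$$
n_i(r)<MNr^a\qquad\text{for all }i\in R,\ r>0 .
$$

The constant $M\ge1$ is taken large. In particular, every ball of radius $2r$ is to have $\rho$-measure at most $Mr^a/2$. In a regular set, integration by parts gives

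$$
\frac1N\sum_{j\in R\setminus\{i\},\ |x_i-x_j|\le\eta}|x_i-x_j|^{-s}\le s\int_0^\infty t^{-s-1}M\min(t,\eta)^a\,dt=C\eta^{a-s}.\tag{10}
$$

We need three estimates for independent particles. The first describes typical configurations.

**(A)** *Draw $N-O(1)$ independent particles from a law $\mu$ with bounded density. For large $M$, with probability tending to one, they form a regular set and all their distances exceed $2N^{-\zeta}$. Moreover, for any matrix $g$, in probability,*

$$
\max_i\Big|\frac1N\sum_{j\ne i}W(x_i,x_j)-\int W(x_i,y)\,d\mu(y)\Big|\to0 .
$$

If regularity fails, some particle has $\ell\ge1$ others within distance $(\ell/MN)^{1/a}$. For large $M$, this has probability at most

$$
N\sum_{\ell=1}^N\big[CM^{-d/a}(\ell/N)^{d/a-1}\big]^\ell=O(N^{2-d/a}).
$$

A distance of at most $2N^{-\zeta}$ occurs with probability $O(N^{2-\zeta d})$. For the last claim, replace $W$ by the continuous kernel $W^\eta=g\max(|x-y|,\eta)^{-s}$, for which the law of large numbers is uniform in the first variable. By Eq. (10), the error vanishes as $\eta\to0$. This proves (A).

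The second estimate controls a small singular interaction. Call a symmetric kernel *centered* if its $\rho$-integral in either variable vanishes.

**(B)** *Let $T$ be centered, with $\sup_x\|T(x,\cdot)\|_{L^2(\rho)}\le1/8$. Put $\Delta_j=N^{-1}\sum_{i<j}T(x_i,x_j)$. Then for $n\le N$,*

$$
\mathbb E\Big[e^{\sum_{j\le n}\Delta_j};\ \max_{j\le n}\Delta_j\le1\Big]\le2 .
$$

Given the earlier particles, $\Delta_j$ has mean zero and variance $V_j=\|H_j\|^2/N^2$, where $H_j=\sum_{i<j}T(x_i,\cdot)\in L^2(\rho)$. For all real $t$ we have $e^t\mathbf 1_{t\le2}\le1+t+2t^2$. Successive conditioning therefore gives

$$
\mathbb E\prod_{j\le n}e^{2\Delta_j-8V_j}\mathbf 1_{\Delta_j\le1}\le1 .
$$

By the Cauchy–Schwarz and Jensen inequalities, the square of the expectation in (B) is at most

$$
\mathbb E\,e^{8\sum_jV_j}\le\max_{j\le n}\mathbb E\,e^{8\|H_j\|^2/N}.
$$

Now $\mathbb E\|H_j\|\le\sqrt N/8$, and moving one particle changes $\|H_j\|$ by at most $1/4$. The bounded-differences inequality [12] shows that $\|H_j\|>(1+t)\sqrt N/8$ has probability at most $e^{-t^2/2}$. Since $(1+t)^2/8\le(1+t^2)/4$, the last expectation is at most $2e^{1/4}<4$. This proves (B).

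The third estimate is where stability enters.

**(C)** *Let $T=\beta'\bar W-\gamma'\bar v\otimes\bar v$, with real $\beta',\gamma'$, have spectrum strictly below 1. There is $\delta'>0$ such that, for $N/2\le|R|\le N$,*

$$
\mathbb E\Big[\exp\Big(\frac1N\sum_{i<j,\ i,j\in R}T(x_i,x_j)\Big);\ R\text{ regular},\ \operatorname{dist}(\mu_R,\rho)\le\delta'\Big]\le C .
$$

Choose $p>1$ so that $pT$ still has spectrum below 1, and let $q=p/(p-1)$. Approximate $\beta'W^\eta-\gamma'v\otimes v$ uniformly, to within $\eta$, by a symmetric finite sum of products of continuous functions. Let $T_0$ be the centering of this sum, and put $T_1=T-T_0$.

As $\eta\to0$, we have $\sup_x\|T_1(x,\cdot)\|\to0$. By Eq. (10), also $\max_jN^{-1}\sum_{i\ne j}|T_1(x_i,x_j)|\to0$, uniformly on regular sets. So we can fix $\eta$ such that (B) applies to $qT_1$, its event contains every regular configuration, and $pT_0\le(1-2\epsilon')I$ for some $\epsilon'\in(0,1/2)$. By Hölder's inequality, it remains to treat $pT_0$.

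Expand $T_0$ in a finite orthonormal family $f=(f_1,f_2,\dots)$ of continuous mean-zero functions. With $w=\int f\,d\mu_R$ and $n=|R|$,

$$
\frac pN\sum_{i<j}T_0(x_i,x_j)\le(1-2\epsilon')\frac{n|w|^2}{2}+C .
$$

For a unit vector $\hat e$ and $0\le t\le1$, we have $\int e^{t\hat e\cdot f}d\rho\le e^{t^2/2+Ct^3}$. Chernoff's bound, applied to a sufficiently fine finite set of unit vectors, gives a $t_0>0$ with

$$
\mathbb P(|w|\ge t)\le Ce^{-(1-\epsilon')nt^2/2}\qquad(0\le t\le t_0).
$$

For small $\delta'$ we have $|w|\le t_0$ on the event in question. Integrating this tail bound proves (C).

The same splitting, applied to $T=\bar W$, shows that $|X_R|/N$ is as small as we please on regular sets with $|R|\ge N/2$, once $\mu_R$ is close enough to $\rho$ and $N$ is large.

Let us now assume that $\lambda_N$ is bounded and turn to a general configuration in $G$. Either $B$ vanishes identically or $L_N\le\alpha\log N$. In both cases, Eqs. (4) and (5) give

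$$
B(S)\le(\alpha+\Lambda)|S|\log(eN/|S|)\qquad\text{for every nonempty }S.\tag{11}
$$

We remove clusters one at a time until the remaining set is regular. The boundary of each cluster must be chosen with care, since its interaction with the other particles must not use up its entropy cost.

Suppose that the current set $R$ is not regular. Let $r$ be the largest radius at which $n_i(r)\ge MNr^a$ for some $i\in R$. Fix such an $i$ and put $\ell=n_i(r)\ge1$. Maximality gives

$$
\ell=MNr^a,\qquad n_j(t)\le MN\max(t,r)^a\quad(j\in R,\ t>0).\tag{12}
$$

Let $R'$ consist of the particles of $R$ within $3r$ of $x_i$. The cluster $S$ will consist of those within $r'$, for a radius $r'\in[r,2r]$. Its size $k$ satisfies

$$
\ell+1\le k\le|R'|\le3^a\ell+1\le3^ak .
$$

Fix $\tau\in(0,1)$ with $\tau(3^a+1)^2<1$ and $\tau3^a(\alpha+\Lambda)\le b$. Call a pair with one member in $S$ and one in $R\setminus S$ *near* if its distance is at most $\tau r$, and *far* otherwise. By Eq. (12), the far pairs contribute to $U$ at most

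$$
Ck\int_0^\infty t^{-s-1}\min(1,M\tau^{-a}t^a)\,dt\le Ck .
$$

Near pairs lie inside $R'$. If $r'$ is chosen uniformly in $[r,2r]$, a given pair at distance at most $\tau r$ is separated with probability at most $\tau$. When $\ell=1$, we can therefore choose $r'$ so that there are no near pairs. When $\ell\ge2$, so that $k\ge3$, we can choose $r'$ so that their total binding energy is at most

$$
\tau B(R')\le bk\log(eN/k),
$$

by Eq. (11). Remove $S$ and repeat.

The clusters are small if $\delta$ is small. Indeed $r\le1$, and testing Eq. (3) with a cutoff function of width $r$ gives

$$
Mr^a\le\mu_N(\{x:|x-x_i|\le r\})\le\tfrac12Mr^a+\delta/r .
$$

Hence $r^{1+a}\le2\delta/M$. For any prescribed $\kappa>0$, all clusters have size at most $\kappa N$ once $\delta$ is small enough.

The procedure ends with a family $\mathcal F$ of disjoint clusters, containing $k_*$ particles in all, and a regular remainder, which we again call $R$. Let $D$ be the total binding energy of the pairs inside clusters and of all the near pairs. Then

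$$
U\le U_R+D/\beta+Ck_*,\qquad D\le\sum_{S\in\mathcal F}D(S),\tag{13}
$$

where $D(S)=B(S)+bk\log(eN/k)\mathbf 1_{k\ge3}$ and $k=|S|$. The pairs counted in $D$ are distinct. They lie in the union of the sets $R'$, which has between $k_*$ and $3^ak_*$ members. So Eq. (11) also gives

$$
D\le Ck_*\log(eN/k_*),\qquad\text{and hence}\qquad D^2/N\le Ck_*,\tag{14}
$$

with $D=0$ when $k_*=0$.

We next bound the weight $e^Y$. By stability, we can fix $\epsilon\in(0,1)$ so that both operators

$$
(1+\epsilon)\big[(\beta\pm\epsilon)K-(1-\epsilon)^2\gamma\,\bar v\otimes\bar v\big]\tag{15}
$$

have spectrum below 1. Take a small $\delta_1\le1/2$, and let $\delta\le\delta_1$.

Suppose first that $k_*\le\delta_1N$. Then $\operatorname{dist}(\mu_R,\rho)\le3\delta_1$. By Eqs. (8) and (13), for a suitable $C$,

$$
U/N-u_0\le t:=y_R+\frac{X_R+D/\beta+C(k_*+1)}N .
$$

Since $\Phi$ is nondecreasing, Eq. (9) gives

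$$
Y\le\beta X_R+D+C(k_*+1)-N\Psi(t).
$$

For small $\delta_1$, the quantities $|y_R|$, $|X_R|/N$, $D/N$ and $|t|$ are all small. Thus $\Psi(t)\ge(1-\epsilon)\gamma t^2/2$. We also have

$$
t^2\ge(1-\epsilon)y_R^2-\frac{(t-y_R)^2}{\epsilon},\qquad N(t-y_R)^2\le\frac{3X_R^2}{N}+C(k_*+1),
$$

where the second inequality uses Eq. (14). Choose $\delta_1$ so small that $3\gamma|X_R|/(2\epsilon N)\le\epsilon$. Then

$$
Y\le\beta X_R+\epsilon|X_R|-\tfrac12(1-\epsilon)^2\gamma Ny_R^2+D+C(k_*+1).
$$

Accordingly, for $N-|R|\le\delta_1N$, define

$$
\Theta_R=\mathbf 1\{R\text{ regular},\ \operatorname{dist}(\mu_R,\rho)\le3\delta_1\}\sum_\pm e^{(\beta\pm\epsilon)X_R-(1-\epsilon)^2\gamma Ny_R^2/2}.
$$

Since $Ny_R^2\ge(2/N)\sum_{i<j}\bar v(x_i)\bar v(x_j)$, estimate (C) applied to the operators (15) shows that, for small $\delta_1$,

$$
\mathbb E\,\Theta_R^{1+\epsilon}\le C.\tag{16}
$$

This fixes $\delta_1$.

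Suppose next that $k_*>\delta_1N$, and set $\Theta_R=1$. A regular set has $U_R\le CN$ by Eq. (10). Since $\Psi\ge0$, we get $Y\le D+CN\le D+Ck_*/\delta_1$.

In both cases, with a constant $C_1$ independent of $\delta$,

$$
e^Y\le C_1^{k_*+1}\,\Theta_R\prod_{S\in\mathcal F}\omega(S).\tag{17}
$$

Here $\omega(S)$ is $e^{D(S)}$ times the indicator of two conditions. The first is the bound (4) or (5) for $S$ itself. The second is that $S$ lies within $2(k/MN)^{1/a}$ of one of its members if $k\ge3$, or has diameter at most $r_N=(MN)^{-1/a}$ if $k=2$. For a fixed family $\mathcal F$, the factors on the right of Eq. (17) depend on disjoint sets of particles and are therefore independent.

Let us sum over the families. For $k\ge3$,

$$
\binom Nk\mathbb E\,\omega(S)\le C^k\Big(\frac kN\Big)^{(d/a)(k-1)-k-\theta c_k-bk}\le C^k\Big(\frac kN\Big)^{bk}.
$$

The last step uses $d/a\ge\alpha-b$ and $(1-\theta)c_k\ge(1-\theta)k/3=3bk$. We now fix $\kappa$ small enough, and with it $\delta_0$, to obtain

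$$
w_3:=\sum_{3\le k\le\kappa N}C_1^k\binom Nk\mathbb E\,\omega(S)=O(N^{-3b}).\tag{18}
$$

For pairs, put $I_N=\mathbb E\,\omega(\{1,2\})$. The region where $B\le1$ contributes $O(r_N^d)=o(N^{-2})$. In the remaining region, use $h=B$ as the radial variable. The overlap $\int\rho_\sigma(x)\rho_{\sigma'}(x+x')\,dx$ is continuous in $x'$, so this region contributes

$$
(1+o(1))\,\alpha\omega_d\sum_{\sigma,\sigma'}\Big(\frac{\beta g^+_{\sigma\sigma'}}N\Big)^\alpha\int\rho_\sigma\rho_{\sigma'}\,dx\int_1^{L_N}\frac{e^h\,dh}{h^{\alpha+1}} .
$$

The last integral is bounded when $L_N$ is bounded, and is asymptotic to $e^{L_N}L_N^{-\alpha-1}$ when $L_N\to\infty$. Hence

$$
\binom N2I_N=\lambda_N+o(1).\tag{19}
$$

Let $w_2=C_1^2\binom N2I_N$. By Eqs. (16) and (17), the families with $m$ pairs and $m'$ larger clusters contribute to $\mathbb E[e^Y;G]$ at most

$$
C\,\frac{w_2^m}{m!}\,\frac{w_3^{m'}}{m'!}.\tag{20}
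$$

All terms with $m'\ge1$ together are $o(1)$, and the sum over $m$ is dominated by a convergent series.

It remains to evaluate the term with a fixed number $m$ of pairs. Passing to a subsequence, assume that $\lambda_N\to\lambda$. If $\lambda=0$, only $m=0$ matters. If $\lambda>0$, then $I_N\asymp N^{-2}$ and $L_N\sim(\alpha-2)\log N$. From here on, constants may depend on $m$ and $\lambda$.

For a family $\mathcal F$ of $m$ pairs, let $\mathbb Q$ be the law under which each pair has density $\omega/I_N$ with respect to $\rho^{\otimes2}$, and the particles of $R$ have law $\rho$, all independently. Choose one representative from each pair. The computation leading to Eq. (19) gives $\sup_x\int\omega(x,y)\,d\rho(y)\le CN^{-2}$. So the representatives and $R$ have a joint density bounded with respect to $\rho^{\otimes(N-m)}$, and the conclusions of (A) hold for them under $\mathbb Q$.

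Since $r_N=o(N^{-\zeta})$, the following statements then hold with $\mathbb Q$-probability tending to one.

- The binaries are exactly the members of $\mathcal F$.
- Each of these pairs is attractive, since the others have total probability $O(N^2r_N^d)$.
- Equations (3) and (4) hold, since any other pair has $B=O(N^{\zeta s-1})$.
- The binding energy of each particle to all the others, except its partner, is at most $\Lambda$.

Equation (5) follows as well. A group of $k\ge3$ particles containing $j$ members of $\mathcal F$ has $B(S)\le jL_N+\Lambda k/2$. This suffices if $k\ge2mL_N/\Lambda$. Otherwise $k=O(\log N)$, so $\log(N/k)\sim\log N$, and it suffices that

$$
\frac{j(\alpha-2)}{c_k}\le\frac{\lfloor k/2\rfloor(\alpha-2)}{c_k}\le\frac{2(\alpha-2)}{3\alpha-4}<\frac23\le\theta .
$$

Thus $\mathbb Q(G)\to1$.

For a particle $i\notin R$, the sum $N^{-1}\sum_{j\in R}\bar W(x_i,x_j)$ has second moment $O(1/N)$. Interactions between different pairs tend to zero. Therefore, in $\mathbb Q$-probability,

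$$
\beta X=\beta X_R+\sum_{S\in\mathcal F}B(S)+o(1),\qquad \sqrt N\,(U/N-u_0)=\sqrt N\,y_R+o(1).
$$

We now use the limit theorem for centered $U$-statistics with square-integrable kernel [13]. It states that $X_R$ and the sums $N^{-1/2}\sum_{i\in R}f(x_i)$ converge jointly in law to $\frac12\sum_j\kappa_j(\xi(\phi_j)^2-1)$ and $\xi(f)$. Here $\xi$ is Gaussian white noise on $L^2_0(\rho)$, and $(\kappa_j,\phi_j)$ are the eigenpairs of $K$. By Eq. (9), $\widetilde Y=Y-\sum_{S\in\mathcal F}B(S)$ converges in law, jointly with these sums, to

$$
Y_\infty=-\beta u_0-\frac\gamma2\|\bar v\|^2+\frac12\sum_j(1-a_j)(\xi_j^2-1),
$$

where the $\xi_j$ are the components of $\xi$ in an eigenbasis of $A$. Gaussian integration gives $\mathbb E\,e^{Y_\infty}=Z_m$. Under the weight $e^{Y_\infty}/Z_m$, the field $\xi$ is centered Gaussian with covariance $A^{-1}$.

By Eq. (19), the number of families of $m$ pairs, multiplied by $I_N^m$, tends to $\lambda^m/m!$. By Eq. (17), each family contributes at most

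$$
I_N^m\,\mathbb E_{\mathbb Q}\min\big(e^{\widetilde Y},\,C_1^{2m+1}\Theta_R\big).
$$

The minimum is uniformly integrable by Eq. (16), so its expectation has upper limit at most $Z_m$. With Eq. (20), we obtain

$$
\limsup\mathbb E[e^Y;G]\le e^\lambda Z_m .
$$

For the lower bound, the events that the binaries are exactly $\mathcal F$ are disjoint for different $\mathcal F$. Let $F\ge0$ be a bounded continuous function of the number of binaries and of finitely many fluctuations. Fatou's lemma gives

$$
\liminf\mathbb E[Fe^Y;G]\ge\sum_{m\ge0}\frac{\lambda^m}{m!}\,\mathbb E\big[F(m,\xi)e^{Y_\infty}\big].
$$

Taking $F=1$ proves Eq. (7). Applying the inequality to $F$ and to $\sup F-F$ proves the limit law.

Let us turn to sharpness. The integral $Z$ increases with $L_N$. If $\lambda_N\to\infty$ along a subsequence, we can lower $L_N$ to give $\lambda_N$ any fixed positive value, and Eq. (7) then shows that $Z/(Z_0Z_m)\to\infty$ along it. Hence the ratio tends to 1 exactly when $\lambda_N\to0$. By Eq. (6), this is statement (i).

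For statement (ii), choose $\theta'\in(1,\theta)$. Let $\varsigma$ be the uniform probability measure on a thin spherical shell, and let $\varphi=|x|^{-s}*\varsigma$. Since $s<d-1$, the potential of a uniform sphere is continuous and radial. So, for a thin enough shell,

$$
\chi:=\theta'\,\frac{\int\varphi\,d\varsigma}{\varphi_{\max}}>1,
$$

where $\varphi_{\max}$ is the maximum of $\varphi$ on the shell. For a small mass fraction $\varepsilon$, define $r$ by

$$
\frac{\beta\varepsilon\varphi_{\max}}{2r^s}=\theta'(\alpha-1)|\log\varepsilon| .
$$

Let $\varsigma_r$ be the shell scaled by $r$ and centered at a fixed point of $\Omega$, and put $\mu=(1-\varepsilon)\rho+\varepsilon\varsigma_r$.

In passing from $\rho$ to $\mu$, the first term of $\mathcal S$ increases by $\chi(\alpha-1)\varepsilon|\log\varepsilon|+O(\varepsilon)$. The density on the shell is at most $C\varepsilon r^{-d}$, and $r^d\asymp(\varepsilon/|\log\varepsilon|)^\alpha$. The entropy therefore decreases by at most $(\alpha-1)\varepsilon|\log\varepsilon|+O(\varepsilon\log|\log\varepsilon|)$. Thus $\mathcal S(\mu)>\mathcal S(\rho)$ for small $\varepsilon$, which we also take below $\delta/2$.

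Draw the particles independently from $\mu$, labelling each by the component from which it came. Apply (A) with these labels as species. With probability tending to one, Eq. (3) holds, groups of bounded size have $B=o(1)$, and every group of size $k$ satisfies

$$
B(S)\le\theta'(\alpha-1)|\log\varepsilon|\min(k,\varepsilon N)+(\Lambda-1+o(1))k .
$$

For $k\le N/e$, the first term is at most $\theta'(\alpha-1)k\log(N/k)$. This is at most $\theta c_k\log(N/k)$ once $k$ exceeds a fixed constant. For $k>N/e$, the first term is at most $k/2$ if $\varepsilon$ is small. Hence $\mu^{\otimes N}(G)\to1$.

Changing the measure in Eq. (1) from $\nu$ to $\mu$ and using the law of large numbers now gives $Z\ge e^{N(\mathcal S(\mu)-o(1))}$. This proves (ii) and completes the proof of the theorem.

As an example, take Newtonian gravity, with $d=3$, $s=1$ and $g=1$. Then $c_k=2k-3$. If $L_N=\log N+4\log\log N+t$, Eq. (7) becomes

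$$
Z=Z_0\,Z_m\exp\Big(2\pi\beta^3e^{t}\int_\Omega\rho^2\,dx\Big)(1+o(1)).
$$

This holds for every stable isothermal state, including the microcanonically stable states of negative specific heat [14]. Condition (4) is a hard core of diameter $\beta/(NL_N)$. The short-distance cutoff, which drops out of the mean-field equation [3], thus reappears in the order-one term of $\log Z$ when the diameter falls to about $\beta/(N\log N)$.

For a three-dimensional plasma of point charges $e_\sigma$, we have $g_{\sigma\sigma'}=-e_\sigma e_{\sigma'}$. Then $K\le0$, so every saddle point is stable, at any temperature. The factor $e^{\lambda_N}$ counts Bjerrum ion pairs.

The closest rigorous results are those of Wang and Zhao [6] and of Delgadino, Gvalani and Rosenzweig [7]. They prove the canonical determinant formula for repulsive kernels with $s<d/2$, following a high-temperature result of Duerinckx and Jabin [15]. When $g\le0$, conditions (4) and (5) are empty, and the canonical case of Eq. (7) is a local form of their formula. We claim no novelty for that case. For the attractive logarithm, the Gibbs weight has only a power singularity and needs no restriction below collapse [7–9]. For attractive power laws, the determinant calculations that we know of [1–3] are formal and contain no binary factor.

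Several tools used here are borrowed. Combining the $U$-statistic limit with uniform integrability follows Refs. [6,7]. Separating a smooth kernel from a short-range one by Hölder's inequality is also done in Ref. [9]. The supermartingale in (B) is a standard device, and working at the largest overcrowded scale resembles Ruelle's superstability argument [16]. The new step is the removal of clusters with their exact leading entropy cost, which yields the thresholds and the binary factor.

The theorem is static and does not give the lifetime of the metastable gas. It also leaves open the borderline value $\theta=1$ and the range $s\ge d/2$, where the determinant in Eq. (2) no longer exists.
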